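\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\cA{{\mathcal A}} \def\cI{{\mathcal I}} \def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}} \def\cW{{\mathcal W}} \def\cU{{\mathcal U}}
\def\cF{{\mathcal F}} \def\cJ{{\mathcal J}} \def\cE{{\mathcal E}}
\def\cL{{\mathcal L}} \def\cR{{\mathcal R}} \def\ep{\varepsilon}
\def\Re{\operatorname{Re}} \def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}} \def\Div{\operatorname{div}}

\begin{document}
\title{\bf Isometric Embeddings and Rotating Vacuum Solutions in Modified Teleparallel Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the condition that relates the spin connection to the tetrad in $f(T)$ gravity. For stationary tetrads we show that it is equivalent to the isometric embedding problem for the level surfaces of the torsion scalar. We use this to solve the complete vacuum field equations. For every nonlinear analytic $f(T)=T+O(T^2)$, every positive mass and every angular momentum, we prove that there is an exact, asymptotically flat solution outside a large sphere, with a real tetrad and non-constant torsion scalar. Its metric does not solve the Einstein equations. No slow-rotation or small-coupling approximation is made.
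\end{abstract}

\section{Introduction}
In teleparallel gravity the gravitational field is described by the torsion of a flat connection. Replacing the torsion scalar $T$ in the Lagrangian by a function $f(T)$ gives a modification of general relativity with second order field equations, which is widely used in cosmology \cite{FF,Cai}.

In such a theory one has to find the spin connection together with the metric \cite{KS}, or equivalently to find a ``good'' tetrad \cite{TB}. Kr\v{s}\v{s}\'ak \cite{K} and Golovnev, Koivisto and Sandstad \cite{GKS} derived the relevant condition from the variational principle. In Ref.~\cite{K} it was checked for spherical symmetry, and it was argued that it selects connections with finite action. The condition holds trivially if $T$ is constant, but then the theory reduces to general relativity. Whether it has other solutions in a given physical situation is a separate question.

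This question has been particularly difficult for rotating sources. The Kerr metric solves the theory with a tetrad that has $T=0$ \cite{BFG}. J\"arv et al.\ \cite{JHKP} solved the condition with non-constant $T$ for a restricted class of rotating metrics, which excludes Kerr. Bahamonde et al.\ \cite{BGJP} solved it for Taub--NUT-like metrics and for Kerr in a slow-rotation expansion. These two works concern the condition on the connection and leave the other field equations open. Rotating anti-de Sitter solutions have been obtained from static ones by coordinate transformations \cite{NS}. To our knowledge, no asymptotically flat rotating solution with non-constant $T$ has been established.

In this paper we first give a geometric description of all stationary solutions of the condition. We then prove the following result.

\begin{theorem}\label{main}
Let $f$ be real analytic near $0$ and nonlinear, with $f(0)=0$ and $f'(0)=1$. Let $m>0$ and $J\in\mathbb R$. The vacuum equations of $f(T)$ gravity, including the condition on the spin connection, have a real analytic, stationary, axially symmetric solution on $\mathbb R\times(\mathbb R^3\setminus\text{ball})$ with these properties:
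\begin{enumerate}
\item The spin connection vanishes. The tetrad is real and regular on the axis, and $h^a{}_\mu=\delta^a_\mu+O(1/r)$.
\item The mass is $m$ and the angular momentum is $J$.
\item $T=2m^2/r^4+O(r^{-5})$ and $dT\neq0$ everywhere. The action per unit time is finite.
\item The metric is not Ricci flat.
\end{enumerate}
\end{theorem}

In general relativity, existence near infinity is known for arbitrary convergent multipole data \cite{Ba,Ac}. The new difficulty is that the equation locating the level surfaces of $T$ degenerates on infinitely many spheres, $r\approx ml/4$ with $l$ an integer. They cannot be avoided by moving further from the source. We pass through them by adjusting one mass multipole for each sphere.

\textit{Notation:} The signature is $(-+++)$ and $G=c=1$. Indices $a,b$ label the tetrad and $i,j,k$ its spatial part. Curvature and $\nabla$ are those of the Levi-Civita connection. The subscripts $x,\theta$, and $n$ on a function, denote derivatives.

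\section{Covariant formulation and the condition on the spin connection}
The variables are a tetrad $h^a{}_\mu$, with determinant $h$, and a flat spin connection. The Lagrangian is proportional to $hf(T)$, where we normalize the torsion scalar by
\begin{equation}\label{Tdef}
T=-R+2\nabla_\mu T^\nu{}_\nu{}^\mu .
\end{equation}
Other conventions differ by a constant factor, which can be absorbed in $f$. The variation with respect to the spin connection vanishes if \cite{K,GKS}
\begin{equation}
\partial_\nu T\;{\mathcal D}_\mu\big(h\,h_{[a}{}^\mu h_{b]}{}^\nu\big)=0,
\end{equation}
where $\mathcal D$ is the teleparallel derivative acting on tangent indices.

We use the gauge in which the spin connection vanishes. Then $T^\nu{}_{\nu a}=-\nabla_\mu h_a{}^\mu$, and after dualizing the indices $a,b$ the condition reads
\begin{equation}\label{cond}
dT\wedge d(h^a\wedge h^b)=0 .
\end{equation}
By local Lorentz invariance, (\ref{cond}) makes the action stationary under Lorentz rotations of the tetrad alone. The other ten equations therefore follow from any family of tetrad variations that produces all variations of the metric.

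\section{Stationary tetrads and isometric embeddings}
We write a stationary metric in the standard form \cite{Ge}
\begin{equation}
g=-e^{2U}(dt+A)^2+e^{-2U}q ,
\end{equation}
where $q$ is a Riemannian metric on the space of orbits. An oriented orthonormal triad $E^i$ of $q$ gives the \emph{comoving} tetrad
\begin{equation}\label{tet}
h^0=e^U(dt+A),\qquad h^i=e^{-U}E^i .
\end{equation}
For any $t$-independent tetrad with the same orientation and time orientation, define
\begin{equation}
\Sigma^i=h^0\wedge h^i+\tfrac{i}{2}\epsilon_{ijk}h^j\wedge h^k,\qquad E^i=\iota_{\partial_t}\Sigma^i .
\end{equation}
This agrees with (\ref{tet}) in the comoving case. Lorentz transformations act on $\Sigma^i$ through the isomorphism $SO^+(1,3)\cong SO(3,\mathbb C)$. Hence these tetrads correspond one to one to oriented \emph{complex} orthonormal triads of $q$.

Let $\Phi$ be a $t$-independent function with $d\Phi\ne0$. Cartan's formula gives
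\[
\iota_{\partial_t}(d\Phi\wedge d\Sigma^i)=d\Phi\wedge dE^i .
\]
A four-form vanishes exactly when its contraction with $\partial_t$ does. The right-hand side vanishes exactly when the $E^i$ are closed on each level surface of $\Phi$. This proves the following.

\begin{theorem}\label{emb}
A $t$-independent tetrad satisfies $d\Phi\wedge d(h^a\wedge h^b)=0$ if and only if, locally on each level surface of $\Phi$, one has $E^i=dX^i$ for a map $X$ into $\mathbb C^3$ with $dX\cdot dX$ equal to the metric induced by $q$. Every smooth family of such maps determines a tetrad, the value of $E$ on the unit normal being the oriented unit normal of $X$. Real maps give the comoving tetrads.
\end{theorem}

A smooth metric of positive curvature on a sphere embeds isometrically in $\mathbb R^3$ \cite{Ni}, uniquely up to a Euclidean isometry \cite{CV}. On such surfaces the comoving solution thus exists, and it is unique up to one rotation per surface and a reflection. For example, the Boyer--Lindquist spheres $r>2m$ of the Kerr metric embed as the spheroids
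\[
X^1+iX^2=\sqrt{r^2-2mr+a^2}\,\sin\theta\,e^{i\varphi},\qquad X^3=\sqrt{r^2-2mr}\,\cos\theta .
\]
In $f(T)$ gravity we need $\Phi=T$, so the surfaces cannot be chosen freely. We call them \emph{leaves} and now derive their equation.

\section{Variational problem for stationary fields}
Consider a comoving tetrad from Theorem~\ref{emb}. Let $n$ be the unit normal of the leaves and $\gamma$ their metric. Let $k$ and $k_0$ be their second fundamental forms in $q$ and in $\mathbb R^3$, and put
\[
\kappa=k-k_0,\qquad \beta=\tfrac12e^{2U}{*dA},\qquad F=f_T,\qquad V=TF-f .
\]

The contorsion $C(Y)Y'=E^i(Y')\nabla_YE_i$ is the difference of the Levi-Civita connection and the flat one. Both induce the Levi-Civita connection of $\gamma$ on a leaf. For tangent $Y,Y'$ it follows that $C(Y)Y'=-\kappa(Y,Y')n$ and $C(Y)n=\kappa(Y)$. Thus $v=\nabla_{E_i}E_i=C(n)n-(\tr\kappa)n$, and the torsion scalar of the triad is
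\[
T_q=-R_q+2\Div v=\langle\nabla_{E_i}E_j,\nabla_{E_j}E_i\rangle-|v|^2=-2\det\kappa .
\]
The scalar curvature of $g$ is $e^{2U}(R_q+2\Delta U-2|dU|^2+2|\beta|^2)$, and the divergence in (\ref{Tdef}) is $e^{2U}(\Div v+\Delta U)$. For every comoving tetrad this gives $T=e^{2U}(T_q+2|dU|^2-2|\beta|^2)$, and in our case
\begin{equation}\label{T}
T=2e^{2U}\big(|dU|^2-|\beta|^2-\det\kappa\big).
\end{equation}

We vary the action using $\delta(hf)=F\delta(hT)-V\delta h$ and $h=e^{-2U}\sqrt q$. The variations of $U$ and $A$ give
\begin{equation}\label{Ueq}
\Div(F\nabla U)=-2F|\beta|^2+\tfrac12Ve^{-2U},\qquad Fe^{2U}\beta=d\psi,\qquad \Div(e^{-2U}\beta)=0 .
\end{equation}
The second equation defines the twist potential $\psi$, and the third is the integrability condition for $A$.

Next take $\delta E_i=sE_i$ with $s$ symmetric. The only nonstandard term is $\int\!\sqrt q\,FT_q=\int\!\sqrt q\,(-FR_q+2E_i(F)\Div E_i)$, varied at fixed $F$. The Hessians of $F$ from its two parts cancel, leaving
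\[
-2\int\!\sqrt q\,\big[F\,s\cdot G+s(v,\nabla F)+\langle\nabla F,C(sE_i)E_i\rangle-v(F)\tr s\big],
\]
where $G$ is the Einstein tensor of $q$. Since $\nabla F=F_nn$, the last three terms add up to $F_n\,s\cdot(\gamma\tr\kappa-\kappa)$. The remaining field equations are therefore
\begin{equation}\label{Geq}
G=S\equiv2dU^2+2\beta^2-(|dU|^2+|\beta|^2)q+\frac{Ve^{-2U}}{2F}q-\frac{F_n}{F}(\gamma\tr\kappa-\kappa).
\end{equation}

We will need the Bianchi identity of this system. Suppose that $F$ and $V$ are evaluated on some function $\tau$ that is constant on the leaves, so that $dV=\tau\,dF$. The Gauss and Codazzi equations for $k$ and $k_0$ give
\[
\Div\big[FG+F_n(\gamma\tr\kappa-\kappa)\big]=-\det\kappa\;dF .
\]
If (\ref{Ueq}) holds, the other terms of $FS$ have divergence $(|\beta|^2-|dU|^2+\frac12e^{-2U}\tau)dF$. Hence
\begin{equation}\label{bianchi}
\Div[F(G-S)]=\tfrac12e^{-2U}(T-\tau)\,dF .
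\end{equation}

\subsection{Case of axial symmetry}
Choose the unit of length so that the mass equals a small number $\ep$. We label the leaves by a coordinate $x$ and evaluate $F$ and $V$ on
\[
\tau=2\ep^2\exp(-4x-2\ep e^{-x}).
\]
In the original units the argument of $f$ is $\ep^2\tau/m^2$. Thus $F$ and $V$ are known analytic functions of $x$, with
\begin{equation}\label{FV}
F-1=O(\ep^4e^{-4x}),\qquad V=O(\ep^6e^{-8x}).
\end{equation}

The leaves are described by a function $u=\sum u_l(x)e^{il\theta}$ that is even in $\theta$. We parametrize them conformally, as in L\"owner's theory of evolving curves:
\[
w=u_0+2\sum_{l<0}u_le^{il\theta},\qquad Z=e^{x+i\theta+w},\qquad r=|Z|=e^{x+u},\qquad W=\Im Z .
\]
With two more even functions $\lambda$ and $c$, our ansatz is
\begin{equation}\label{ans}
q=e^{2\lambda}|\Theta|^2+W^2d\varphi^2,\qquad \Theta=dZ-c\,dx .
\end{equation}
For $c=0$ this is Weyl's form of the metric. Put
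\[
b=1-iw_\theta,\qquad \mu=\frac{w_x+iw_\theta-c/Z}{b},\qquad \nu=1+\Re\mu .
\]
Then $\Theta=Zb\,[(1+\mu)dx+i\,d\theta]$ and $F_n=e^{-\lambda}F_x/(r|b|\nu)$. The meridional metric $q_2=e^{2\lambda}|\Theta|^2$ has area form ${\rm vol}=e^{2\lambda}r^2|b|^2\nu\,dx\wedge d\theta$.

The meridional part of the Einstein tensor obeys $WG=(\Delta_2W)q_2-\nabla\nabla W$. Also $|\nabla W|=e^{-\lambda}$ and $d{*dW}=-c_\theta\,dx\wedge d\theta$. These give the identities
\begin{equation}\label{id}
c_\theta=-e^{2\lambda}r^2|b|^2\nu\,W\tr_2G,\qquad d\lambda=We^{2\lambda}\big[G(\nabla W,\cdot)-\tr_2G\,dW\big].
\end{equation}
Let the indices $1$ and $2$ denote the meridional and azimuthal principal directions of a leaf. The curve $Z$ generates a Euclidean surface with principal curvatures $\hat k_1/r$ and $\hat k_2/r$, where
\[
\hat k_1=\frac{\Re b+\Im(b_\theta/b)}{|b|},\qquad \hat k_2=\frac{\Im(Zb)}{|b|W}.
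\]
The angle between $\nabla W$ and the leaf is $\arg(Zb)$. Differentiating it along the leaf, and using $k_2=W_n/W$, we find
\begin{equation}\label{k}
k_1=e^{-\lambda}\hat k_1/r+e^{2\lambda}W\,G(n,\nabla W),\qquad k_2=e^{-\lambda}\hat k_2/r .
\end{equation}
With $\Omega=(e^{-2\lambda}-1)/W^2$, the leaf embeds as the surface of revolution
\begin{equation}\label{X}
X^1+iX^2=We^{i\varphi},\qquad X^3_\theta=-e^\lambda r|b|\,W\sqrt{k_2^2-\Omega}.
\end{equation}
This formula and the Gauss equation $G_{nn}=\det k-\det k_0$ give
\begin{equation}\label{kappa}
\kappa_2=k_2-\sqrt{k_2^2-\Omega},\qquad \kappa_1=\frac{G_{nn}-k_1\kappa_2}{k_2-\kappa_2}.
\end{equation}

We now pass to a first order system. Write $U=\ep y_1/r$ and $\psi=\ep y_2/r$, introduce complex unknowns $P_1,P_2$, and put
\[
p_j=P_j-y_j,\qquad \xi_j=\frac{\ep p_j}{rZ}\Theta,\qquad Q=p_1^2+e^{-4U}F^{-2}p_2^2 .
\]
We replace $dU,d\psi$ by $\Re\xi_1,\Re\xi_2$. The first three terms of $S$ then have meridional part $\ep^2\Re(Q\Theta^2/r^2Z^2)$. We also replace $G$ by $S$ in (\ref{id}), (\ref{k}) and (\ref{kappa}), and write $\tilde\kappa_1$ for the resulting value of $\kappa_1$. It does not contain $F_n$, since the last term of $S$ is tangential. The system to be solved is
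\begin{align}
c_\theta&=-\nu|b|^2W\rho_0,\label{E1}\\
P_{j,x}+i(1+\mu)P_{j,\theta}&=\nu\bar b\Big[\frac{\Im(ZP_j)}{W}+\rho_j-\frac{iW\rho_0p_j}{Z}\Big]+c\Big[P_j\Re\frac1Z+\frac{p_j}{Z}\Big],\label{E2}\\
y_{j,x}&=\Re\big[P_j(1+w_x-c/Z)\big]+cy_j\Re Z^{-1},\label{E3}\\
\lambda_x&=\tfrac12\ep^2\Re\big[Q(r^{-2}-Z^{-2})(1+w_x-c/Z)\big]\notag\\
&\qquad+We^{2\lambda}F^{-1}\big(Wk_2\kappa_2F_x-\tfrac12Ve^{-2U}W_x\big),\label{E4}\\
0&=e^{-4u-2\lambda}\big(|p_1|^2-e^{-4U}F^{-2}|p_2|^2\big)\notag\\
&\qquad-\ep^{-2}e^{4x}\tilde\kappa_1\kappa_2-e^{-2U-2\ep e^{-x}},\label{E5}
\end{align}
with the sources
\begin{align*}
\rho_0&=r^2e^{2\lambda}(Ve^{-2U}-F_n\kappa_2)/F,\\
\rho_1&=-\frac{2\ep e^{-4U}|p_2|^2}{rF^2}-\frac{F_x\Re(p_1b)}{F\nu|b|^2}+\frac{r^3e^{2\lambda-2U}V}{2\ep F},\\
\rho_2&=\frac{4\ep}{r}\Re(p_1\bar p_2)-\frac{F_x\Re(p_2b)}{F\nu|b|^2}.
\end{align*}
Here $\ep r^{-3}e^{-2\lambda}\rho_{1,2}$ are the values of $\Delta U$ and $\Delta\psi$ required by (\ref{Ueq}), and (\ref{E5}) is the equation $T=\tau$. In section~\ref{rec} we show that our solution of this system solves all the field equations.

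\section{Existence of rotating solutions}
We now prove Theorem~\ref{main}. Constants in $O(\cdot)$ and $\lesssim$ may depend on $f,m,J$, but not on $\ep$ or on the mode number $l$.

\subsection{Function spaces}
Let $x$ range over the half-strip $\Re x\ge x_{\rm in}$, $|\Im x|\le1$, where $x_{\rm in}$ is a large absolute constant. For $g=\sum g_l(x)e^{il\theta}$, with coefficients holomorphic in the interior, set
\[
\varpi=\exp(\Re x-\ep e^{-\Re x}),\qquad \|g\|_\cA=\sum_l\sup_x\varpi^{|l|}|g_l|,\qquad (Dg)_l=g_l'+|l|g_l .
\]
The weight describes multipole decay. Its correction of order $\ep$ is the shrinking radius of analyticity familiar from the Cauchy--Kovalevskaya theorem \cite{Nis}. With $g_+$ the part of $g$ with $l\geq0$, we also define
\begin{align*}
\|g\|_\cI&=\|e^xg\|_\cA, &\|g\|_\cX&=\|g\|_\cA+\ep\|g_\theta\|_\cA+\|Dg\|_\cI,\\
\|g\|_\cW&=\|g\|_\cA+\|e^{-x}g\|_\cX, &\|g\|_\cY&=\|g\|_\cX+\|g_+\|_\cI+\|\partial_\theta g_+\|_\cI,
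\end{align*}
and $\|u\|_\cU=\sum_{k=0}^2\|(\ep e^{-x}\partial_\theta)^ku\|_\cX$. The functions $e^{-x}$ and $e^{-x\pm i\theta}$ are bounded in $\cX$. We need three elementary properties.

\emph{Products.} $\cA$ is a Banach algebra with ideal $\cI$. A product of modes $l,l'$ of opposite sign gains the factor $\varpi^{-2j}$, where $j=\min(|l|,|l'|)$. Only such products violate the Leibniz rule for $D$, and they do so with coefficient $-2j$. The defect is therefore a bounded map $\cA\times\cA\to\cI$. It follows that $\cX$ and $\cW$ are Banach algebras with uniform constants, and $e^{-x}\cW\subset\cX\subset\cW$.

\emph{The axis.} If $g$ vanishes at $\theta=0,\pi$, then $(g/\sin\theta)_{\pm l}=\pm2i\sum_{j\ge0}g_{\pm(l+1+2j)}$ for $l\ge0$. Summing a geometric series in $\varpi^{-2}$ shows that $g\mapsto e^xg/\sin\theta$ is bounded in $\cX$. In the same way, the operator
\[
Kg=\frac{\Im(e^{i\theta}g)}{\sin\theta},\qquad Ke^{il\theta}=\frac{\sin(l+1)\theta}{\sin\theta},
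\]
extended linearly from real Fourier coefficients, is bounded in $\cA$, $\cX$ and $\cW$. More precisely,
\begin{equation}\label{K}
Kg=g_0+2\sum_{l>0}g_l\cos l\theta+K'g,\qquad \|K'g\|_\cI\le Ce^{-x_{\rm in}}\|g\|_\cA,
\end{equation}
with an absolute constant $C$. Note that $W=e^x\sin\theta\,K(e^w)$ and $\Im(Zg)/W=K(e^wg)/K(e^w)$.

\emph{Integration.} Let $\cJ g=\int_x^\infty g$, taken along horizontal rays. Then
\begin{equation}\label{J}
\begin{gathered}
\|\cJ g\|_\cX\lesssim\|g\|_\cI,\qquad \|\cJ g\|_\cX\lesssim\|g\|_\cX+\|g_0\|_\cI,\\
\|\cJ(g\tilde g_x)\|_\cX\lesssim\ep^{-1}\|g\|_\cX\|\tilde g\|_\cX .
\end{gathered}
\end{equation}
Indeed, $\varpi(x+s)\ge e^s\varpi(x)$, so $\cJ$ gains $1/|l|$ in $\cA$ and $1/(|l|+1)$ in $\cI$. Since $\cJ$ commutes with $D$, the first two bounds follow. For the third, use $\|\tilde g_x\|_\cA\lesssim\ep^{-1}\|\tilde g\|_\cX$, observe that the zero mode of $g\tilde g_x$ lies in $\cI$, and write
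\[
D(g\tilde g_x)=\partial_x(gD\tilde g)+\tilde g_xDg-g_xD\tilde g+\text{(Leibniz defect)}.
\]

We take $u\in\cU$, $P_j\in\cY$ and $y_j\in\cX$. We measure $c$ by $\ep^{-1}\|c\|_\cI$ and $\lambda$ by $\ep^{-1}\|e^{2x}\lambda/\sin^2\theta\|_\cX$. All unknowns except $P_j$ are even. Physical fields have real Fourier coefficients for real $x$, and the system preserves this property. For such fields $\bar w(\theta)=w(-\theta)$ and $\bar P_j(\theta)=P_j(-\theta)$. We use these rules to extend the equations holomorphically to complex $x$ and complex coefficients.

We integrate (\ref{E1}) in $\theta$ with zero mean, which is possible because its right-hand side is odd. We integrate (\ref{E3}) and (\ref{E4}) with $\cJ$, imposing $y_1\to-1$, $y_2\to0$ and $\lambda\to0$. These equations are measured in the norms of $c$, $y_j$ and $\lambda$. Equation (\ref{E2}) is measured in $\cI$ and (\ref{E5}) in $\cX$.

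\subsection{Expansion around the Kerr metric}
Put $a=\ep J/m^2$, $\zeta=\Re Z$ and $2\tilde r=\sum_\pm[W^2+(\zeta\pm\sqrt{\ep^2-a^2})^2]^{1/2}$. The Kerr solution has $c=0$ and \cite{Er}
\begin{align*}
e^{2U}+2i\psi&=1-\frac{2\ep}{\tilde r+\ep-ia\zeta/\tilde r},\\
\Omega&=\frac{\ep^2}{(\tilde r^2-\ep^2+a^2)(\tilde r^2-\ep^2+a^2\zeta^2/\tilde r^2)} .
\end{align*}
Thus $y_1+1$, $y_2$ and $P_j=2Z\partial_Zy_j$ are convergent power series in $\ep/Z$, $\ep/\bar Z$, $\ep/r$ without constant term. This holds for every value of $J/m^2$. Each monomial of $P_j$ is either a power of $\ep/Z$, which has only negative modes, or contains a factor $\ep/r$. Hence $P_j\in\cY$.

We write $(c,P_j,y_j,\lambda)$ as the Kerr fields \emph{evaluated at $Z(u)$}, plus a remainder $z$. This is the device of Alinhac's good unknown \cite{Al}. The system becomes an equation $\cF(u,z)=0$. Let $\cF_0$ be the same map with $F=1$ and $V=0$. Since Kerr is a solution of general relativity in any coordinates, the components (\ref{E1})--(\ref{E4}) of $\cF_0(u,0)$ vanish for every $u$.

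\begin{lemma}\label{nonlin}
For a small $\delta>0$ independent of $\ep$, the map $\cF$ is holomorphic on the ball $\|u\|_\cU+\|z\|<\delta\ep$. On this ball $\cF=O(\ep)$ and $\cF-\cF_0=O(\ep^4)$.
\end{lemma}

\noindent\textit{Proof.} On the ball we have
\[
\|w\|_\cX\lesssim\delta\ep,\qquad \|w_\theta\|_\cW\lesssim\delta,\qquad \|\ep^2e^{-x}w_{\theta\theta}\|_\cW\lesssim\delta\ep .
\]
Since $w$ has no positive modes, $w_x+iw_\theta=Dw$, and so $\|\mu\|_\cI\lesssim\delta\ep$. The fields $P_j$, $y_1+1$, $y_2$, $\lambda$ and $c$ are $O(\ep)$ in their norms. The functions $b$, $K(e^w)$ and $e^xk_2$ are close to $1$ in $\cW$, and $\nu$ is close to $1$ in $\cA$. All quotients and roots are therefore given by convergent series. Moreover $e^{-2x}W=O(1)$ and $e^{4x}\Omega=O(\ep^2)$ in $\cX$, so $e^{3x}\kappa_2=O(\ep^2)$ in $\cW$.

By (\ref{FV}), the right-hand side of (\ref{E1}) and the second line of (\ref{E4}) are $O(\ep^6)$ in $\cI$. The terms of $\rho_1,\rho_2$ containing $F_x$ or $V$ are $O(\ep^4)$ in $\cI$, and the other terms are $O(\ep)$.

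In (\ref{E2}), the operator $\partial_x+i\partial_\theta$ maps $\cY$ to $\cI$, and $\|\mu P_\theta\|_\cI\le\ep^{-1}\|\mu\|_\cI\|P\|_\cX\lesssim\ep$. Since $(e^wP)_+=(e^wP_+)_+$, formula (\ref{K}) gives $\|K(e^wP)\|_\cI\lesssim\|P\|_\cY$.

Equations (\ref{E3}) and (\ref{E4}) are controlled by (\ref{J}). The zero mode of $Q(r^{-2}-Z^{-2})$ is in $\cI$ because $Z^{-2}$ has only negative modes. The right-hand side of (\ref{E4}) is even and vanishes on the axis, so its integral can be divided twice by $e^{-x}\sin\theta$.

Finally, (\ref{k}) and (\ref{kappa}) give
\begin{equation}\label{H}
\ep^{-2}e^{4x}\tilde\kappa_1\kappa_2=\ep^2e^{-2x}\big(H_0+H_1w_{\theta\theta}+H_2\bar w_{\theta\theta}\big),
\end{equation}
with $H_i$ bounded in $\cW$. This is $e^{-x}$ times an element of $\cW$ of size $O(\ep)$. The other terms of (\ref{E5}) add up to $O(\ep)$ in $\cX$. In every remaining place where $F$ or $V$ occurs, setting $F=1$ and $V=0$ makes a change of order $\ep^4$ or smaller. \hfill$\square$

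\medskip
Cauchy's estimates now give, on half of the ball,
\begin{equation}\label{cauchy}
d^2\cF=O(\ep^{-1}),\qquad d\cF-d\cF_0=O(\ep^3).
\end{equation}

For Kerr, $U=-\ep/r+O(\ep^3)$, $\psi=O(\ep^2)$, and $q$ is even in $\ep$. The component (\ref{E5}) of $\cF_0(u,0)$ is therefore
\begin{align}
\Lambda(u)={}&e^{-4u}\big(1+O(\ep^2)\big)-\exp\big(2\ep e^{-x}(e^{-u}-1)+O(\ep^3)\big)\notag\\
&-\ep^2e^{-2x-6u}\Big[\frac{2\hat k_2\Re(b/\bar b)-\hat k_1}{4\hat k_2^3}+O(\ep^2)\Big].\label{Lam}
\end{align}
The first two remainders are power series as above, and the last contributes $\ep^2$ times an expression of the form (\ref{H}). Put $u_*=\Lambda(0)/(4-2\ep e^{-x})$. This function and each of its $\theta$-derivatives are $O(\ep^2)$ in $\cX$. Substituting it in (\ref{Lam}) cancels the terms of order $\ep^2$ and $\ep^3$, so that
\begin{equation}\label{res}
\cF(u_*,0)=O(\ep^4).
\end{equation}

To first order in $u$ we have $\hat k_1=1-u_{\theta\theta}$, $\hat k_2=1-\cot\theta\,u_\theta$ and $\Re(b/\bar b)=1$. Hence $d\Lambda(u_*)=-\sigma+O(\ep^2)$ as a map $\cU\to\cX$, where
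\[
\sigma=4-2\ep e^{-x}+\tfrac14\ep^2e^{-2x}(\partial_\theta^2+\cot\theta\,\partial_\theta).
\]
Denote the components of $z$ again by $c,P_j,y_j,\lambda$, and define
\[
\cL(u,z)=\big(c,\ (\partial_x+i\partial_\theta-K)P_j,\ y_j+\cJ\Re P_j,\ \lambda,\ 2\Re P_1-2y_1-\sigma u\big).
\]
Every other term in the $z$-derivative of $\cF_0$ at $(u_*,0)$ is $O(\ep)$. It either carries a factor $\ep$, explicitly or through a Kerr field or the norms of $c$ and $\lambda$, or it carries a factor $O(\ep^2)$ from $u_*$ and loses at most $\ep^{-1}$, as in $\mu P_\theta$ and (\ref{J}). The $u$-derivative of the first four components of $\cF_0$ is zero. Together with (\ref{cauchy}) this gives
\begin{equation}\label{pert}
\big\|\big(d\cF(u_*,0)-\cL\big)(u,z)\big\|\lesssim\ep\big(\|z\|+\ep\|u\|_\cU\big).
\end{equation}

\subsection{Resonant spheres}
On the Legendre polynomial of degree $l$, the operator $\sigma$ multiplies by
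\begin{equation}
\sigma_l=4(1-e^{x_l-x})(1+d_le^{x_l-x}),\qquad e^{x_l}=\frac\ep4(s_l+1),\qquad d_l=\frac{s_l-1}{s_l+1},
\end{equation}
where $s_l=\sqrt{l^2+l+1}$. Its only zero with $|\Im x|\le1$ is $x_l$. These are the spheres $r\approx ml/4$ mentioned in the introduction.

We take $\ep$ from the sequence, tending to zero, for which $e^{x_{\rm in}}$ lies midway between two consecutive numbers $e^{x_l}$. Then $|x_l-x_{\rm in}|\gtrsim\ep$ for all $l$.

\begin{lemma}\label{lin}
$\cL$ has a linear right inverse $\cR$ that preserves reality. If $(u,z)=\cR g$, then $\|z\|+\ep\|u\|_\cU\lesssim\|g\|$ and $P_2\in\cI$.
\end{lemma}

\noindent\textit{Proof.} We first solve $(\partial_x+i\partial_\theta-K)P=g$ for $g\in\cI$. Without the term $K'$ of (\ref{K}), a solution is
\[
P_l=-\int_x^\infty\! e^{(l+1)(x-s)}g_l\,ds\quad(l\ge0),\qquad P_{-l}=-\int_x^\infty\! e^{l(s-x)}(g_{-l}+P_l)\,ds\quad(l>0).
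\]
The first integral gains $1/(l+1)$ in $\cI$. For the second, we have for real $x$
\[
\varpi(x)^l\int_x^\infty e^{l(s-x)-s}\varpi(s)^{-l}ds=\frac{1-\exp(-\ep le^{-x})}{\ep l}\le\min\Big(e^{-x},\frac1{\ep l}\Big),
\]
and the same bound applies on every horizontal ray. Thus $\|P\|_\cY+\|P\|_\cI\le C\|g\|_\cI$ with $C$ absolute. For large $x_{\rm in}$, a Neumann series restores $K'$. The components $c,y_j,\lambda$ then follow directly, using (\ref{J}).

It remains to solve $\sigma u=B$ for an even $B\in\cX$. Normalize the Legendre polynomials as $L_0=1$ and $L_l=e^{il\theta}+\dots+e^{-il\theta}$. Their Fourier coefficients are $a_ja_{l-j}/a_l\le1$, where $a_j=4^{-j}\binom{2j}{j}$, and they occur in steps of two. In our norms, the passage from Legendre to Fourier coefficients is thus the identity plus $O(e^{-x_{\rm in}})$. We may therefore write $B=\sum B_lL_l$, with $\|B\|_\cX$ equivalent to $\sum N_l(B_l)$, where
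\[
N_l(g)=(1+\ep l)\sup\varpi^l|g|+\sup\varpi^l|e^x(g'+lg)| .
\]
It suffices to prove $N_l(M_kB_l)\lesssim\ep^{-1}N_l(B_l)$ for $M_k=(\ep le^{-x})^k/\sigma_l$ and $k=0,1,2$.

Outside the disc $|x-x_l|<\frac12$ we have $|\sigma_l|\gtrsim1+|\ep le^{-x}|^2$. Hence $|M_k|\lesssim1$ and $|e^xM_k'|\lesssim1+\ep l$, and the bound holds there even without the factor $\ep^{-1}$.

Suppose that the disc meets the half-strip, and let $\mathcal O$ be the intersection. On $\mathcal O$ the quantities $|e^x|$, $\ep l$ and $1+\ep l$ are comparable, and so are $\varpi^l$ and $|e^{lx}|$. Consider the mass multipole
\[
y_1=e^{-lx}L_l,\qquad P_1=(\partial_x-i\partial_\theta)y_1 .
\]
The first four components of $\cL$ annihilate it. The mode $e^{il\theta}$ of $P_1$ vanishes, so its norm is $\lesssim l(1+\ep l)$. Adding it to $z$ changes $B$ by $-2(l+1)e^{-lx}L_l$.

We add the multiple that makes $B_l$ vanish at $\max(x_l,x_{\rm in})$. Its coefficient is $\lesssim N_l(B_l)/[l(1+\ep l)]$, so both $\|z\|$ and $N_l(B_l)$ change by $O(N_l(B_l))$. These changes are summable in $l$. The set $\mathcal O$ is convex, and therefore $\hat B=e^{lx}B_l$ now satisfies
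\[
|\hat B'|\lesssim\frac{N_l(B_l)}{1+\ep l},\qquad |\hat B|\lesssim|x-x_l|\frac{N_l(B_l)}{1+\ep l}\qquad\text{on }\mathcal O .
\]
The function $M_k\hat B$ is holomorphic in $\mathcal O$. On the boundary of $\mathcal O$ we have $|M_k|\lesssim|x-x_l|^{-1}$, $|M_k'|\lesssim|x-x_l|^{-2}$ and $|x-x_l|\gtrsim\ep$. By the maximum principle, $M_k\hat B$ and its derivative are $\lesssim\ep^{-1}N_l(B_l)/(1+\ep l)$ throughout $\mathcal O$. This is the required bound. \hfill$\square$

\medskip
Consider now the map
\[
g\mapsto g-\cF\big((u_*,0)+\cR g\big)
\]
on the real ball $\|g\|\le C_1\ep^4$. There $\cR g=O(\ep^3)$, so by (\ref{cauchy}) the derivative of $\cF$ differs from $d\cF(u_*,0)$ by $O(\ep^2)$. By (\ref{pert}) and Lemma~\ref{lin}, the map has derivative $O(\ep)$. By (\ref{res}) it preserves the ball if $C_1$ is large and $\ep$ is small. Its fixed point solves (\ref{E1})--(\ref{E5}).

\subsection{Recovering the tetrad}\label{rec}
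We fix $\ep$ and return to real $x$ and $\theta$. From now on $O(\cdot)$ refers to $r\to\infty$. An element of $\cX$ is a constant plus $O(e^{-x})$, and by Cauchy's estimates its derivatives are $O(e^{-x})$. The limit of (\ref{E5}) gives $u\to0$. In the Cartesian coordinates $(W\cos\varphi,W\sin\varphi,\zeta)$ we then have
\begin{equation}\label{asym}
q_{ij}=\delta_{ij}+O(r^{-2}),\qquad U=-\ep/r+O(r^{-2}),
\end{equation}
with the corresponding decay of derivatives.

The functions $\zeta$, $c$, $y_j$, $W/\sin\theta$ and $\Omega$ are even and analytic, so $q$, $U$ and $\psi$ are analytic on the axis. The same is true of the embedding (\ref{X}), which satisfies $X^3_\theta=\zeta_\theta(1+O(r^{-2}))$. By Theorem~\ref{emb} it defines an analytic triad, which is Cartesian up to $O(r^{-2})$.

\emph{The equations (\ref{Ueq}).} Put $\eta_j=y_{j,\theta}-\Re(ibP_j)$. Equation (\ref{E3}) says that
\[
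d(\ep y_j/r)=\Re\xi_j+(\ep\eta_j/r)\,d\theta .
\]
The operator $\mathsf D=\partial_x+i(1+\mu)\partial_\theta$ satisfies $\mathsf DZ=c$, $\mathsf D\ln r=\nu\bar b+c\Re Z^{-1}$ and $dg\wedge\Theta=iZb\,\mathsf Dg\,dx\wedge d\theta$. Hence $\mathsf Dy_j=\nu\bar b\bar P_j+cy_j\Re Z^{-1}+i(1+\mu)\eta_j$, and (\ref{E2}) becomes
\begin{equation}\label{dxi}
d\xi_j=i\big[\ep r^{-3}e^{-2\lambda}\rho_j-\langle d\ln W,\Re\xi_j\rangle\big]{\rm vol}+\frac{\ep}{r}b(1+\mu)\eta_j\,dx\wedge d\theta .
\end{equation}
The real part gives $\eta_{j,x}=c\,\eta_j\Re Z^{-1}$. The coefficient is integrable in $x$ and $\eta_j\to0$, so $\eta_j=0$. Thus $\Re\xi_1=dU$ and $\Re\xi_2=d\psi$, and the imaginary part of (\ref{dxi}) gives (\ref{Ueq}).

\emph{The equations $G=S$ and $T=\tau$.} Let $\cE$ be the meridional part of $G-S$. Comparing (\ref{E1}) and (\ref{E4}) with (\ref{id}), we see that $\cE$ is trace free and $\cE(\nabla W,\partial_x)=0$. Away from the axis it is thus determined by one function $\alpha$:
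\[
WFe^\lambda\,\cE(\nabla W,\cdot)=\alpha\,d\theta,\qquad W|\cE|=O(|\alpha|/r).
\]
Equations (\ref{k}), (\ref{kappa}) and (\ref{E5}) give
\[
T-\tau=-2e^{2U}\kappa_2(\kappa_1-\tilde\kappa_1)=O(r^{-2}|\cE|).
\]
Let $Y$ be the unit meridional vector orthogonal to $\nabla W$. It has $|\nabla Y|=O(r^{-2})$. As $\cE$ is trace free, $\alpha\,d\theta$ is the Hodge dual of $\pm WF\cE(Y,\cdot)$. When we contract (\ref{bianchi}) with $Y$, the azimuthal component of $G-S$ drops out, because $Y(W)=0$. We obtain
\[
\pm d(\alpha\,d\theta)=W\big[F\cE\cdot\nabla Y+\tfrac12e^{-2U}(T-\tau)Y(F)\big]{\rm vol},
\]
and hence $|\alpha_x|\lesssim e^{-x}|\alpha|$. By (\ref{asym}), $\alpha\to0$ at infinity, so $\alpha=0$. It follows that $\cE=0$ and $T=\tau$. Contracting (\ref{bianchi}) with $\nabla W$ now shows that the azimuthal component vanishes too. The mixed components vanish by the symmetry $\varphi\to-\varphi$.

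\emph{Mass and angular momentum.} The two-form $2e^{-4U}F^{-1}{*d\psi}$ is closed. Its flux through the leaves is zero, since $\psi=O(r^{-2})$. It therefore equals $dA$, where $A=A_\varphi d\varphi$ and $A_\varphi$ vanishes on both halves of the axis.

By Lemma~\ref{lin}, the deviation of $P_2$ from its Kerr value lies in $\cI$, so its nonzero modes are $O(r^{-2})$. Integrating (\ref{E3}) gives
\[
\psi=-\ep a\cos\theta/r^2+\psi_0(x)+O(r^{-3}),\qquad \psi_0=O(r^{-2}).
\]
The vanishing of the flux forces $\psi_0=O(r^{-3})$. In the original units we thus have $U=-m/r+O(r^{-2})$ and $A_\varphi=2J\sin^2\theta/r+O(r^{-2})$, so the mass is $m$ and the angular momentum is $J$.

The tetrad (\ref{tet}) satisfies (\ref{cond}) by Theorem~\ref{emb}, because $T=\tau(x)$. It therefore solves all the field equations. The function $\tau$ is strictly decreasing with nonzero derivative, and it has the stated asymptotics.

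\emph{Comparison with general relativity.} A Ricci flat metric obeys $\Delta U=-2|\beta|^2$. By (\ref{Ueq}) this would require $\langle dF,dU\rangle=\frac12Ve^{-2U}$. If the first nonlinear term of $f$ has degree $N$, the left-hand side is asymptotic to a nonzero multiple of $r^{1-4N}$, while the right-hand side is $O(r^{-4N})$. So the metric is not Ricci flat, and Theorem~\ref{main} is proved.

\section{Note on the reference tetrad}
In Ref.~\cite{K} the spin connection is generated by a flat reference tetrad, which in practice is guessed by switching gravity off. This prescription does not produce a good tetrad for Kerr \cite{BGJP}. Theorem~\ref{emb} shows what replaces it for comoving tetrads. Wherever the embeddings of the leaves fit together into a local diffeomorphism $X$, the forms $(dt,dX^i)$ are a reference tetrad, and $E^i-dX^i$ is proportional to $dT$.

The flat metric $dX\cdot dX$ thus agrees with $q$ along every level surface of $T$. This resembles the reference geometry of Brown and York \cite{BY}, but here it follows from a field equation, and it involves $q$ in place of the physical spatial metric. The rotations of individual leaves change the connection but not $\kappa$, and so by (\ref{T}) they do not change $T$. They are remnant symmetries in the sense of Ref.~\cite{FFr}.

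\section{Conclusions}
We have shown that, for stationary tetrads, the condition of Refs.~\cite{K,GKS} is an isometric embedding problem on the level surfaces of the torsion scalar. For comoving tetrads this reduces $f(T)$ gravity to the three-dimensional system (\ref{T})--(\ref{Geq}). We have solved that system near infinity for arbitrary positive mass and arbitrary angular momentum. Every nonlinear analytic model $f=T+O(T^2)$ therefore has rotating vacuum solutions of finite action per unit time that are absent from general relativity. For far fields, this answers the question raised in Ref.~\cite{JHKP}.

The solutions are given by a convergent iteration and not in closed form. They describe the region outside a large sphere, and we make no claim about uniqueness, stability, or continuation to a horizon or a stellar interior. In our construction the mass multipoles of high order are spent on regularity at the resonant spheres. It would be interesting to know what this implies for the sources that such a field can have.

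\begin{thebibliography}{99}
\bibitem{FF} R.~Ferraro and F.~Fiorini, Phys. Rev. D {\bf 75} (2007) 084031.
\bibitem{Cai} Y.-F.~Cai, S.~Capozziello, M.~De Laurentis and E.~N.~Saridakis, Rept. Prog. Phys. {\bf 79} (2016) 106901.
\bibitem{KS} M.~Kr\v{s}\v{s}\'ak and E.~N.~Saridakis, Class. Quant. Grav. {\bf 33} (2016) 115009.
\bibitem{TB} N.~Tamanini and C.~G.~B\"ohmer, Phys. Rev. D {\bf 86} (2012) 044009.
\bibitem{K} M.~Kr\v{s}\v{s}\'ak, \emph{Variational problem and bigravity nature of modified teleparallel theories}, arXiv:1705.01072.
\bibitem{GKS} A.~Golovnev, T.~Koivisto and M.~Sandstad, Class. Quant. Grav. {\bf 34} (2017) 145013.
\bibitem{BFG} C.~Bejarano, R.~Ferraro and M.~J.~Guzm\'an, \emph{Kerr geometry in $f(T)$ gravity}, arXiv:1412.0641.
\bibitem{JHKP} L.~J\"arv, M.~Hohmann, M.~Kr\v{s}\v{s}\'ak and C.~Pfeifer, \emph{Flat connection for rotating vacuum spacetimes in extended teleparallel gravity theories}, arXiv:1905.03305.
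\bibitem{BGJP} S.~Bahamonde, J.~Gigante Valcarcel, L.~J\"arv and C.~Pfeifer, \emph{Exploring axial symmetry in modified teleparallel gravity}, arXiv:2012.09193.
\bibitem{NS} G.~G.~L.~Nashed and E.~N.~Saridakis, \emph{Rotating AdS black holes in Maxwell-$f(T)$ gravity}, arXiv:1811.03658.
\bibitem{Ba} T.~B\"ackdahl, \emph{Axisymmetric stationary solutions with arbitrary multipole moments}, arXiv:gr-qc/0612043.
\bibitem{Ac} A.~E.~Ace\~na, \emph{Convergent null data expansions at space-like infinity of stationary vacuum solutions}, arXiv:0810.4256.
\bibitem{Ge} R.~Geroch, J. Math. Phys. {\bf 12} (1971) 918.
\bibitem{Ni} L.~Nirenberg, Comm. Pure Appl. Math. {\bf 6} (1953) 337.
\bibitem{CV} S.~Cohn-Vossen, Nachr. Ges. Wiss. G\"ottingen (1927) 125.
\bibitem{Nis} T.~Nishida, J. Diff. Geom. {\bf 12} (1977) 629.
\bibitem{Er} F.~J.~Ernst, Phys. Rev. {\bf 167} (1968) 1175.
\bibitem{Al} S.~Alinhac, Comm. Partial Diff. Eq. {\bf 14} (1989) 173.
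\bibitem{BY} J.~D.~Brown and J.~W.~York, Phys. Rev. D {\bf 47} (1993) 1407.
\bibitem{FFr} R.~Ferraro and F.~Fiorini, Phys. Rev. D {\bf 91} (2015) 064019.
\end{thebibliography}
\end{document}
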